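# Jarzynski's equality and the fluctuation theorem for diffusions by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the generalized Jarzynski equality and the fluctuation theorem of Hartmann, Schütte and Zhang. It covers irreversible dynamics, degenerate multiplicative noise and noisy protocols. Adding one angle to the state makes the noise incompressible, and both theorems then reduce to the change-of-variables formula for an ordinary differential equation. No parabolic equation, Feynman–Kac formula or Girsanov theorem is used. The same argument gives the two reaction-coordinate theorems of that paper, and identifies the exact condition under which Jarzynski's equality holds.

## 1. Introduction

### The theorems

The setting of Hartmann, Schütte and Zhang [HSZ] is the system on $\mathbb R^n\times\mathbb R^m$

$$
\begin{aligned}
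dx&=b(x,\lambda)\,ds+\sqrt{2/\beta}\,\sigma(x,\lambda)\,dw^{(1)},\\
d\lambda&=f(x,\lambda,s)\,ds+\sqrt{2\epsilon}\,\alpha(x,\lambda,s)\,dw^{(2)} .
\end{aligned}\tag{1}
$$

The coefficients are smooth, the Brownian motions are independent, and solutions do not explode. For each frozen $\lambda$, the first equation has an invariant probability measure $\mu_\lambda=e^{\beta(F(\lambda)-V(x,\lambda))}dx$, with $V$ smooth. The work is $W(t)=\int_0^t\nabla_\lambda V\circ d\lambda$.

Put $a=\sigma\sigma^T$ and $(\nabla\cdot a)_i=\sum_j\partial_ja_{ij}$. Then

$$
b=J-a\nabla_x V+\beta^{-1}\nabla_x\cdot a,\qquad \operatorname{div}_x(e^{-\beta V}J)=0. \tag{2}
$$

The first equation defines $J$. The second is the infinitesimal form of the invariance of $\mu_\lambda$.

The *reversed dynamics* of [HSZ] replaces $J$ by $-J$. Given the path $\lambda$, let $p_t(x)$ be the probability that the solution of

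$$
d\hat x=(b-2J)(\hat x,\lambda(t-s))\,ds+\sqrt{2/\beta}\,\sigma(\hat x,\lambda(t-s))\,d\hat w,\qquad \hat x(0)=x,
$$

does not explode on $[0,t]$. Here $\hat w$ is a Brownian motion independent of $\lambda$. To say that the reversed dynamics exists is to say:

**(R)** Almost surely, $p_t(x)=1$ for almost every $x$.

**Theorem 1 (generalized Jarzynski equality; [HSZ, Theorem 1]).** *Suppose that $f,\alpha$ do not depend on $x$, that $\lambda(0)$ is fixed, and that $x(0)\sim\mu_{\lambda(0)}$. Put $\Delta F=F(\lambda(t))-F(\lambda(0))$. For every Borel $\varphi\ge0$,*

$$
\mathbf E\big[\varphi(x(t),\lambda(t))e^{-\beta W(t)}\,\big|\,\lambda\big]=e^{-\beta\Delta F}\int\varphi(x,\lambda(t))\,p_t(x)\,\mu_{\lambda(t)}(dx). \tag{3}
$$

*Under (R), therefore,*

$$
\mathbf E\big[\varphi(x(t),\lambda(t))e^{-\beta W(t)}\big]=\mathbf E\Big[e^{-\beta\Delta F}\int\varphi(x,\lambda(t))\,\mu_{\lambda(t)}(dx)\Big]. \tag{4}
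$$

*Conversely, if (4) holds for all smooth compactly supported $\varphi\geq 0$, then (R) holds.*

By linearity, (4) extends to every signed $\varphi$ for which the left integrand is integrable.

In [HSZ], (4) is stated under unspecified "appropriate Lipschitz and growth conditions". By the converse, any conditions that make (4) true imply (R), so no generality is lost. Condition (R) is automatic if $b,\sigma,J$ grow at most linearly in $x$, locally uniformly in $\lambda$. It cannot be omitted: Section 5 shows that (4) can fail even for bounded, globally Lipschitz $b$ and $\sigma$.

For the second theorem, $f$ and $\alpha$ may depend on $x$. Write $z=(x,\lambda)$. Let $\hat z$ solve (1) with $b$ replaced by $b-2J$, with $f$ replaced by $-f+2\epsilon\nabla_\lambda\cdot(\alpha\alpha^T)$, and with coefficients evaluated at time $T-s$. Put

$$
\bar f=f-\epsilon\nabla_\lambda\cdot(\alpha\alpha^T),\qquad \mathcal W=W(T)-\beta^{-1}\int_0^T\operatorname{div}_\lambda\bar f\,ds .
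$$

Throughout, $\Theta\omega=\omega(T-\cdot)$ is the reversal of a path $\omega$. A subscript on $\mathbf E$ is the starting point. Exploding paths contribute zero to expectations.

**Theorem 2 (fluctuation theorem; [HSZ, Theorem 2]).** *For every Borel path functional $G\ge0$,*

$$
\int \mathbf E_{z_0}\big[G(z)e^{-\beta\mathcal W}\big]e^{-\beta V(z_0)}dz_0=\int \mathbf E_{z_0}\big[G(\Theta\hat z)\big]e^{-\beta V(z_0)}dz_0 .
$$

To recover the statement in [HSZ], as interpreted in their Remark 2, apply this on the interval $[T-t,T-t']$. Take $G$ to be a test function of the two endpoints times $\exp\int\eta(z(s),s)\,ds$.

### Previous proofs

Jarzynski [J] proved his equality for Hamiltonian dynamics from Liouville's theorem. Crooks [C] treated Markov chains by multiplying one-step identities. For diffusions there are two established methods.

* **Feynman–Kac.** Hummer and Szabo [HS] gave a short formal argument. Ge and Jiang [GJ] gave a rigorous one using parabolic fundamental solutions. They assume a deterministic protocol, bounded uniformly elliptic coefficients, and decay of the Feynman–Kac solution. The main proofs in [HSZ] use this method, taking the regularity, decay and uniqueness of the relevant PDE solutions for granted. Recent generator-based treatments include [B, H].
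* **Girsanov.** Chetrite and Gawędzki [CG], to whom [HSZ] credit Theorem 2, combine a change of measure with Feynman–Kac. Vargas et al. [V] give a short derivation for constant nondegenerate noise. It uses Girsanov's theorem twice, and a reference process whose time reversal is already known. Fan et al. [F] include jumps, assuming that the Girsanov densities are true martingales.

Reaction-coordinate versions go back to Lelièvre, Rousset and Stoltz; see [LRS].

### What is new

We extend Jarzynski's original change-of-variables proof to diffusions. The obstacle is that running a Stratonovich equation backwards reverses its whole drift, including the dissipative force $-a\nabla V$; see [CG, §§5, 6.1]. The reversed dynamics must keep that force. We use an auxiliary angle to move it into the Itô–Stratonovich correction, which does not change sign.

This construction, (9) below, is new to my knowledge. It is analogous to the Eells–Elworthy–Malliavin construction of Brownian motion on the frame bundle [IW, Ch. V] and to Nosé–Hoover thermostats. The resulting proof is simpler in three respects.

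1. **Tools.** Beyond basic Itô calculus, it needs only Liouville's formula for ODEs and the Wong–Zakai approximation, whose short proof is included.
2. **Computation.** The adjoint-operator calculations are replaced by $\cos^2\theta+\sin^2\theta=1$. No densities, boundary terms or exponential moments need estimating.
3. **Economy.** One identity gives all four theorems of [HSZ], three of them by substitution.

The formal generator calculation is shorter, but it is not a proof: it would also give (4) in the example of Section 5.

The proofs of Theorems 1 and 2 occupy Sections 2 and 3. Sections 4 and 5 are supplements.

## 2. One identity

Call a time-dependent vector field *regular* if it and all its space derivatives are jointly continuous in time and space. Let $v,g,X_1,\dots,X_r$ be regular fields on $\mathbb R^n$, and put

$$
A=\tfrac12\sum_kX_kX_k^T,\qquad \operatorname{div}_gX=\operatorname{div}X-g\cdot X .
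$$

When $g=\beta\nabla V$, this is the divergence with respect to $e^{-\beta V}dx$. The *forward process* solves

$$
dx=(v-Ag+\nabla\cdot A)\,ds+\sum_kX_k\,dw_k,\qquad 0\le s\le T. \tag{5}
$$

The *backward process* $\hat x$ solves (5) with $-v$ in place of $v$ and all fields evaluated at time $T-s$. Define

$$
\ell=\int_0^Tg\circ dx+\int_0^T\operatorname{div}_gv\,ds,\qquad\text{where } g\circ dx:=g\cdot dx+(A:\nabla g)\,ds .
$$

**Proposition.** *For every Borel $G\ge0$ on $C([0,T],\mathbb R^n)$,*

$$
\int\mathbf E_{x_0}\big[G(x)\,e^{\ell}\big]\,dx_0=\int\mathbf E_{x_0}\big[G(\Theta\hat x)\big]\,dx_0 . \tag{6}
$$

The proof shows that $e^\ell$ is a limit of Jacobians. We use the following form of the classical approximation theorem [WZ].

**Lemma (Wong–Zakai).** *Let $Y_0,\dots,Y_p$ be regular fields, bounded together with their first two space derivatives. Let $B$ be a $p$-dimensional Brownian motion, and let $y$ solve*

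$$
dy=\bar Y\,ds+\sum_{j\ge1}Y_j\,dB_j,\qquad \bar Y=Y_0+\tfrac12\sum_{j\ge1}(Y_j\cdot\nabla)Y_j . \tag{7}
$$

*Split $[0,T]$ into $N$ intervals $[t_i,t_{i+1}]$ of length $h$, with midpoints $m_i$. Put $\Delta_{ij}=B_j(t_{i+1})-B_j(t_i)$. Let $y^N$ start at $y(0)$ and solve the ODE*

$$
\dot y^N=Y_0(m_i,y^N)+h^{-1}\sum_{j\ge1}\Delta_{ij}Y_j(m_i,y^N)\quad\text{on }[t_i,t_{i+1}]. \tag{8}
$$

*Then $y^N\to y$ uniformly on $[0,T]$, in probability.*

*Proof.* Write $y_i=y^N(t_i)$. Taylor's formula, with fields evaluated at $(m_i,y_i)$, gives

$$
y_{i+1}=y_i+h\bar Y+\sum_j\Delta_{ij}Y_j+e_i,\qquad
e_i=\tfrac12\sum_{j,k\geq1}(\Delta_{ij}\Delta_{ik}-h\delta_{jk})(Y_j\cdot\nabla)Y_k+O_{L^2}(h^{3/2}).
$$

The first term of $e_i$ is a martingale difference of variance $O(h^2)$. By Doob's inequality, $\max_k|\sum_{i<k}e_i|\to0$ in $L^2$.

The values $y(t_i)$ satisfy the same recursion, with errors

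$$
\int_{t_i}^{t_{i+1}}\!\big[\bar Y(s,y(s))-\bar Y(m_i,y(t_i))\big]ds+\sum_j\int_{t_i}^{t_{i+1}}\!\big[Y_j(s,y(s))-Y_j(m_i,y(t_i))\big]dB_j .
$$

The integrands are bounded and tend to zero, so the maximal partial sum of these errors also tends to zero in $L^2$.

Subtract the two recursions and put $D_k=\mathbf E\max_{i\le k}|y_i-y(t_i)|^2$. The Lipschitz bounds and Doob's inequality give $D_k\le o(1)+Ch\sum_{i<k}D_i$. Hence $D_N\to0$ by Gronwall's lemma. Between grid points $y^N$ moves by at most $C(h+\max_{i,j}|\Delta_{ij}|)\to0$, and $y$ is continuous. ∎

*Proof of the Proposition.* By monotone convergence, we may assume that $G$ vanishes on paths leaving some ball. Both sides of (6) then depend only on the fields near that ball. So we may assume that $v,g,X_k$ have compact support.

**Step 1: add an angle.** Put $c_k=\operatorname{div}_gX_k$. On $M=\mathbb R^n\times(\mathbb R/2\pi\mathbb Z)$, with points $y=(x,\theta)$, define

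$$
Y_0=(v,0),\qquad Y_k=(X_k\cos\theta,\,-c_k\sin\theta),\qquad Y_{r+k}=(X_k\sin\theta,\;c_k\cos\theta). \tag{9}
$$

Give $g$ zero $\theta$-component. Then $\operatorname{div}_gY_k=c_k\cos\theta-c_k\cos\theta=0$, and likewise for $Y_{r+k}$. That is,

$$
\operatorname{div}Y_j=g\cdot Y_j\qquad(j\ge1). \tag{10}
$$

Since $\cos^2\theta+\sin^2\theta=1$, the $x$-component of $\frac12\sum_{j\ge1}(Y_j\cdot\nabla)Y_j$ is

$$
\tfrac12\sum_k\big[(X_k\cdot\nabla)X_k+c_kX_k\big]=\nabla\cdot A-Ag .
$$

Thus, if $y$ solves (7), its $x$-component solves (5) with $dw_k=\cos\theta\,dB_k+\sin\theta\,dB_{r+k}$. This $w$ is a Brownian motion by Lévy's characterization. By uniqueness for (5), the pair $(x,\ell)$ has the required law, whatever $\theta(0)$ is.

To record the Jacobian, append a coordinate $q$ with $q(0)=0$, and give each $Y_j$ the $q$-component $\operatorname{div}Y_j$. By (10) and the product rule, the $q$-component of (7) is

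$$
dq=\operatorname{div}v\,ds+(A:\nabla g)\,ds+g\cdot(dx-v\,ds).
$$

Hence $q(T)=\ell$. Let $(x^N,\theta^N,q^N)$ solve (8), and put $\ell^N=q^N(T)$. The Lemma, with $\theta$ regarded as a real variable, gives $(x^N,\ell^N)\to(x,\ell)$ in probability. The same construction for the backward process gives $(\hat x^N,\hat\ell^N)\to(\hat x,\hat\ell)$.

**Step 2: change variables.** Fix the increments $\Delta_{ij}$. The flow $y^N(0)\mapsto y^N(T)$ of (8) is a diffeomorphism of $M$. By Liouville's formula, its Jacobian is the exponential of the integrated divergence, which is $e^{\ell^N}$.

Read backwards, a solution of (8) solves (8) for the backward process, with increments $-\Delta_{N-1-i,j}$ and with $\hat\ell^N=-\ell^N$. These increments have the same joint law as the original ones.

Let $G\ge0$ be bounded and continuous with bounded support, and let $0\le\psi\in C_c(\mathbb R)$. Change variables from $y^N(0)$ to $y^N(T)$, then average over the increments:

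$$
\int_M\mathbf E_{y_0}\big[G(x^N)\,\psi(\ell^N)\,e^{\ell^N}\big]dy_0=\int_M\mathbf E_{y_0}\big[G(\Theta\hat x^N)\,\psi(-\hat\ell^N)\big]dy_0 . \tag{11}
$$

**Step 3: take limits.** The integrands in (11) are uniformly bounded and vanish for $y_0$ outside a fixed compact set. By Step 1 and bounded convergence, we may drop the superscripts $N$. The integral over $\theta(0)$ then contributes $2\pi$ to each side. Letting $\psi\uparrow1$ gives (6) for these $G$.

Both sides of (6) define Borel measures on path space, and the right one is finite on bounded sets. They agree on bounded continuous $G\geq 0$ with bounded support, so they are equal. ∎

## 3. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Take $T=t$. The path $\lambda$ is independent of $(x(0),w^{(1)})$, so we may condition on it and treat it as a fixed continuous function. Choose

$$
v=J,\qquad g=\beta\nabla_xV,\qquad X_k=\text{the columns of }\sqrt{2/\beta}\,\sigma,
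$$

all evaluated at $\lambda(s)$. By (2), the forward process is $x$, the backward process is $\hat x$, and $\operatorname{div}_gv=0$. Since $x$ and $\lambda$ have zero covariation, Itô's formula for $V(x,\lambda)$ reads

$$
\ell=\beta\big[V(x(t),\lambda(t))-V(x(0),\lambda(0))-W(t)\big].
$$

Now (6), with $G=(\varphi e^{-\beta V})(x(t),\lambda(t))$, becomes

$$
\int\mathbf E_{x_0}\big[\varphi(x(t),\lambda(t))e^{-\beta W(t)}\,\big|\,\lambda\big]e^{-\beta V(x_0,\lambda(0))}dx_0=\int(\varphi e^{-\beta V})(x,\lambda(t))\,p_t(x)\,dx .
$$

Multiplying by $e^{\beta F(\lambda(0))}$ gives (3). Under (R), averaging over $\lambda$ gives (4).

Conversely, for smooth compactly supported $\varphi\ge0$, the right side of (4) is finite. Subtracting the average of (3) from (4) gives

$$
\mathbf E\int(\varphi e^{-\beta V})(x,\lambda(t))\,(1-p_t(x))\,dx=0.
$$

Letting $\varphi\uparrow1$ gives (R). ∎

Taking $v=J+u$ in this proof gives the escorted version [HSZ, Corollary 1]. The extra term in the work is $-\beta^{-1}\int\operatorname{div}_gu\,ds$, and the reversed drift acquires the term $-u$.

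**Proof of Theorem 2.** On $\mathbb R^{n+m}$ choose

$$
v=(J,\bar f),\qquad g=(\beta\nabla_xV,0),\qquad X_k=\text{the columns of }\operatorname{diag}\big(\sqrt{2/\beta}\,\sigma,\sqrt{2\epsilon}\,\alpha\big).
$$

Then $A=\operatorname{diag}(a/\beta,\epsilon\alpha\alpha^T)$, and the forward and backward processes are $z$ and $\hat z$. By (2), $\operatorname{div}_gv=\operatorname{div}_\lambda\bar f$. The Stratonovich chain rule therefore gives

$$
\ell=\beta\big[V(z(T))-V(z(0))-\mathcal W\big].
$$

Apply (6) to $G(z)e^{-\beta V(z(T))}$. ∎

## 4. The reaction-coordinate theorems

Here $V=V(x)$, the matrix $a=\sigma\sigma^T$ is positive definite, $\xi:\mathbb R^n\to\mathbb R^d$ is a submersion, and $f(x,s)\in\mathbb R^d$. Put

$$
K=a\nabla\xi\,(\nabla\xi^Ta\nabla\xi)^{-1},\qquad P=I-K\nabla\xi^T .
$$

Then $\nabla\xi^TK=I$, $\nabla\xi^TP=0$ and $PaP^T=Pa$. The dynamics in [HSZ, §3] is

$$
dx=\big(Kf-Pa\nabla V+\beta^{-1}\nabla\cdot(Pa)\big)ds+\sqrt{2/\beta}\,P\sigma\,dw .
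$$

Its reversal $\hat x$ solves the same equation with $-f(\cdot,T-s)$ in place of $f$. As in [HSZ], solutions of these equations are assumed to exist on $[0,T]$.

**The fluctuation theorem.** This dynamics is (5) with $v=Kf$, $g=\beta\nabla V$, and $X_k$ the columns of $\sqrt{2/\beta}\,P\sigma$. The work in [HSZ, Theorem 3] is $\mathcal W=-\beta^{-1}\int_0^T\operatorname{div}_g(Kf)\,ds$. So $\ell=\beta[V(x(T))-V(x(0))-\mathcal W]$, and (6) gives that theorem in the path-space form

$$
\int\mathbf E_{x_0}\big[G(x)e^{-\beta\mathcal W}\big]e^{-\beta V(x_0)}dx_0=\int\mathbf E_{x_0}\big[G(\Theta\hat x)\big]e^{-\beta V(x_0)}dx_0 . \tag{12}
$$

**The Jarzynski-like equality.** Suppose that $f(x,s)=\tilde f(\xi(x),s)$, where $\tilde f$ generates a flow of diffeomorphisms $\zeta_s$ of $\mathbb R^d$. Itô's formula gives $d\xi(x)=f\,ds$, so $\xi(x(s))=\zeta_s(\xi(x(0)))$.

The work is now $W=-\beta^{-1}\int_0^T\sum_\gamma f_\gamma\operatorname{div}_gK_\gamma\,ds$, where $K_\gamma$ are the columns of $K$. For $z\in\mathbb R^d$, let $m_z$ be the measure on $\xi^{-1}(z)$ with surface density $e^{-\beta V}\det(\nabla\xi^T\nabla\xi)^{-1/2}$. The free energy and the probability measure $\mu_z$ are defined by $m_z=e^{-\beta F(z)}\mu_z$. We claim that, for every $z$,

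$$
\int\mathbf E_{x_0}\big[G(x)e^{-\beta W}\big]\,m_z(dx_0)=\int\mathbf E_{x_0}\big[G(\Theta\hat x)\big]\,m_{\zeta_T(z)}(dx_0). \tag{13}
$$

Indeed, $\operatorname{div}_g(Kf)=\sum_\gamma f_\gamma\operatorname{div}_gK_\gamma+\operatorname{div}_z\tilde f$. Liouville's formula for $\zeta$ then gives

$$
e^{-\beta\mathcal W}=e^{-\beta W}\det\nabla\zeta_T(\xi(x(0))).
$$

In (12), multiply $G$ by a test function of $\xi(x(T))$ and use the coarea formula $e^{-\beta V}dx=m_z(dx)\,dz$. On the right, substitute $\zeta_T(z)$ for $z$. The same determinant now appears on both sides, so (13) holds for almost every $z$.

If $G$ is bounded and continuous with bounded support, so is $Ge^{-\beta W}$. By continuous dependence on the starting point, both expectations in (13) are then continuous, compactly supported functions of $x_0$. Their integrals are continuous in $z$, as one sees in local coordinates in which $\xi$ is a projection. So (13) holds for every $z$, and then for every Borel $G\ge0$ as in Step 3.

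Taking $G=\varphi(x(T))$ gives [HSZ, Theorem 4]: if $x(0)\sim\mu_z$, then

$$
\mathbf E\big[\varphi(x(T))e^{-\beta W}\big]=e^{-\beta(F(\zeta_T(z))-F(z))}\int\varphi\,d\mu_{\zeta_T(z)} .
$$

**Lower regularity.** In [HSZ], $\xi$ need only be $C^2$, with the SDE coefficients Lipschitz. This case is covered too, because (6) remains true when $v,g,X_k$ are only $C^1$ in space and $\nabla\cdot A$ is locally Lipschitz. To see this, cut off the fields and mollify them in space. The coefficients of (5) and the integrands of $\ell$ converge uniformly. By Gronwall's lemma, $(x,\ell)$ and $(\hat x,\hat\ell)$ converge in probability, and Step 3 applies again.

## 5. Condition (R) cannot be omitted

The defect $1-p_t$ in (3) is an instance of what Murashita, Funo and Ueda [MFU] call absolute irreversibility. We show that it can occur with ergodic frozen dynamics and smooth, bounded, globally Lipschitz $b,\sigma$.

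Take $n=2$, $\beta=1$ and $\lambda(s)=s$. Fix smooth compactly supported $\chi,\tilde\chi:\mathbb R^2\to[0,1]$, with $\chi=1$ on the unit disc and $\tilde\chi=1$ near $\operatorname{supp}\chi$. For $0<\lambda\le2$, put $u=x-(\lambda^{-1},0)$ and $\kappa=\lambda^{-6}/2$, and define

$$
V=(1-\tilde\chi(u))|x|^2+\tilde\chi(u)(\kappa^3-\kappa x_1+\kappa^2x_2),\qquad
\sigma=\big(e^{-|x|^2}I,\ \lambda^2\chi(u)e_1\big),
$$

$$
S=e^{-2|x|^2}I+\lambda^4\chi(u)^2\begin{pmatrix}1&1/\kappa\\-1/\kappa&0\end{pmatrix},\qquad b=-S\nabla V+\nabla\cdot S .
$$

For $\lambda\le0$, set both cutoffs to zero. Their supports leave every compact set as $\lambda\downarrow0$, so the resulting functions are smooth. To define them for all $\lambda$, compose with a smooth function of $\lambda$, bounded above by 2, that is the identity for $\lambda\le1$ and constant for large $\lambda$.

**The hypotheses hold.** On the supports of the cutoffs, $\lambda^{-1}\le|x|+C$. So all derivatives of $V$ are polynomially bounded in $|x|$. Also $V\ge|x|^2-C$. On the support of $\chi(u)$, the displayed $2\times2$ matrix sends $\nabla V=(-\kappa,\kappa^2)$ to $(0,1)$. Since $|\partial_\lambda u|=\lambda^{-2}$, it follows that $b$, $\sigma$ and their first derivatives in $(x,\lambda)$ are bounded.

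The matrix $S-a$ is antisymmetric and $e^{-V}J=\nabla\cdot(e^{-V}(S-a))$, so (2) holds. The proof of (3) used invariance only through (2). For a constant protocol $W=0$, so (3) with $\varphi=1$ gives $p_t=1$ almost everywhere. Then (3) says that $\mu_\lambda$ is invariant. It is the unique invariant measure and is ergodic, because $a$ is positive definite everywhere.

**The equality fails.** The reversed drift is $b-2J=-S^T\nabla V+\nabla\cdot S^T$. On $\{|u|<1\}$ it equals $(\lambda^{-2},0)+O(1)$. Under the reversed protocol $\lambda=t-s$, the centre $(\lambda^{-1},0)$ also moves with velocity $(\lambda^{-2},0)$. So, while $|u|<1$, the process

$$
u(s)=\hat x(s)-\big((t-s)^{-1},0\big)
$$

has drift and diffusion coefficients bounded independently of $t\le1$.

For small $t$ and $|u(0)|<1/2$, Doob's inequality shows that $|u(s)|<1$ for all $s<t$ with probability at least $1/2$. On that event, $|\hat x(s)|\to\infty$ as $s\uparrow t$. Hence $p_t\le1/2$ on a disc, and (3) gives

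$$
\mathbf E\,e^{-W(t)}<e^{-\Delta F}.
$$
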